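\documentclass[aps,prl,onecolumn,nofootinbib,10pt]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Ccross}{\mathfrak{C}_{\times}}
\newcommand{\SCross}{\mathfrak{S}_{\times}}
\newcommand{\ThetaW}{\Theta^{\rm W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Sharp obstructions to trapped-region escape without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spherical symmetry, a longitudinal and a transverse sign condition prevent an ingoing light front from leaving a trapped region. We remove the symmetry assumption. For an arbitrary front issuing from a marginal surface, the longitudinal condition and the positivity of one explicit Schr\"odinger operator exclude every later marginal or untrapped cross section. This criterion is nonperturbative and contains the spherical theorem. In metric $f(R)$ and scalar--tensor gravity, the algebraic matter conditions of the spherical entropy theorem remain sufficient when the normal connection and the first angular derivatives of the fields are small in $L^2(\log L)^\beta$, with $\beta\geq1$. No bound on the Gauss curvature is needed. For $\beta>1$ the front is also foliated by closed entropy-trapped spheres. The exponent $\beta=1$ is optimal: for each $\beta<1$ we construct exact vacuum solutions, arbitrarily close in this sense to a Schwarzschild cone and with zero angular momentum, whose front becomes trapped, untrapped and marginal again.
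\end{abstract}

\maketitle

\emph{Motivation.}---Inner horizons require the outgoing expansion to recover along an ingoing light front, a process governed by cross-focusing~\cite{Hayward}. Lobo~\cite{Lobo}, following Ref.~\cite{Munoz}, proved that a spherical front issuing from a nondegenerate future-outer marginal sphere stays trapped while $R_{nn}\geq0$ and $r^{-2}-G_{\ell n}\geq0$. For Wald-entropy trapping in $f(R)$ gravity, he obtained conditions that contain no derivative of $F=df/dR$. Subsequent work gave integrated versions and bounds on the recovery distance~\cite{LoboBudget}. These results are spherical, and Ref.~\cite{Lobo} asks which of the additional terms in a general geometry can be controlled well enough to retain persistence.

There are two difficulties. A general front has no preferred cross sections, so an obstruction must exclude all of them at once. Moreover, the transverse source acquires the Gauss curvature and the divergence of the normal connection, on which no energy condition imposes a sign.

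Several nonspherical tools are available. A strictly stable marginal surface acts as a barrier in a small neighborhood~\cite{AMS}, and An and He established a null comparison principle for apparent horizons formed in collapse~\cite{AnHe}. Klainerman, Luk and Rodnianski produced trapped surfaces by bending a cross section within its front~\cite{KLR}. Roesch and Scheuer introduced a flow of cross sections that locates marginal surfaces and produces foliations~\cite{RS}; see also Ref.~\cite{LS}. We use the last two ideas below. Our contributions are a persistence criterion for a whole finite segment (Theorem~1), the nonspherical entropy theorem (Theorem~2), and a vacuum construction showing that its regularity threshold is sharp (Theorem~3).

\emph{Geometric transport without symmetry.}---All fields are smooth and the signature is $(-+++)$. A \emph{regular segment} is a null hypersurface $\cN=[0,L]\times\Sigma$, with $\Sigma$ a closed connected surface and $n=\partial_\lambda$ a future-directed affine generator. A prime denotes $\partial_\lambda$. The leaves $\lambda={\rm const}$ have metric $q$, Gauss curvature $K$, coordinate tangents $e_A$, and a second null normal $\ell$ with $g(\ell,n)=-1$. We call $n$ ingoing and $\ell$ outgoing. Define
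\begin{equation}
\chi=\tfrac12q'=\sigma+\tfrac12\theta_{(n)}q,\qquad
\omega_A=-g(\nabla_An,\ell),
\end{equation}
where $\sigma$ is the shear and $\omega$ the normal connection.

Fix a $\lambda$-independent reference metric $\gamma$ on $\Sigma$. Unless marked otherwise, the connection $D$, the operators $\dv$ and $\Delta$, norms, and integrals $\oint$ refer to $\gamma$. The local areal radius $r$ and the conformal inverse metric $a$ are
\begin{equation}
r^2=\sqrt{\det q/\det\gamma},\qquad a=r^2q^{-1}.
\end{equation}
The standard Raychaudhuri, Damour and cross-focusing equations~\cite{Hayward,GJ} then read
\begin{align}
\theta_{(n)}'&=-\tfrac12\theta_{(n)}^2-|\sigma|_q^2-R_{nn},\qquad \theta_{(n)}=2r'/r,\label{eq:ray}\\
(r^2\omega_A)'&=r^2\left[R_{nA}-(\dv_q\sigma)_A+\tfrac12D_A\theta_{(n)}\right],\label{eq:damour}\\
(r^2\theta_{(\ell)})'&=-r^2\Ccross,\qquad
r^2\Ccross\equiv r^2(K-G_{\ell n})-a(\omega,\omega)-\dv(a\omega).\label{eq:cross}
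\end{align}

A \emph{cut} is a smooth graph $\lambda=u(x)$ with $0\leq u\leq L$, and $S_0$ denotes the cut $u=0$. The ingoing expansion at a point is the same for all cuts through it. The outgoing expansion depends on the cut. Its tangents are $e_A+u_An$, with $u_A=D_Au$, and its outgoing normal is $\ell+q^{AB}u_Ae_B+\frac12|Du|_q^2n$. Using $\nabla_An=\nabla_ne_A=\chi_A{}^Be_B+\omega_An$, one finds the expansion
\[
\theta_{(\ell)}+\Delta_qu+2\omega^Au_A-2\chi^{AB}u_Au_B+\tfrac12\theta_{(n)}|Du|_q^2 .
\]
Here indices are raised with $q$, and $\Delta_q$ is taken at frozen $\lambda$ (compare Refs.~\cite{KLR,RS}). Since $(a^{AB})'=r^2(\theta_{(n)}q^{AB}-2\chi^{AB})$, this expansion multiplied by $r^2$ equals
\begin{equation}
\cQ[u]=r^2\theta_{(\ell)}+\dv\big(a(u,x)Du\big)+2a(\omega,Du)-\tfrac12\theta_{(n)}a(Du,Du).
\label{eq:Q}
\end{equation}
All coefficients are evaluated at $\lambda=u(x)$, and the divergence acts on that dependence as well. We call a cut other than $S_0$ an \emph{exit} if $\cQ[u]\geq0$ everywhere. Exits include all later outgoing-marginal cuts and all untrapped cuts, for which $\cQ[u]>0$.

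We will need the following barrier lemma. It applies standard parabolic theory to a variant of the flow of Ref.~\cite{RS}.

\textbf{Lemma.} \emph{Let $j(\lambda)$ be smooth, and let $u_-<u_+$ be cuts with $\cQ[u_-]+j(u_-)\geq0>\cQ[u_+]+j(u_+)$. Then $\cQ[u_*]+j(u_*)=0$ for some cut with $u_-\leq u_*<u_+$. If $j=0$, the region $u_*<\lambda\leq u_+$ is foliated by cuts with $\cQ<0$.}

\emph{Proof.} Extend the coefficients slightly beyond $[0,L]$ and solve $\partial_tu=\cQ[u]+j(u)$ with initial value $u_+$. The speed $\partial_tu$ obeys a homogeneous linear parabolic equation, so it stays strictly negative. Comparison gives $u\geq u_-$. The equation is uniformly parabolic and in divergence form, with smooth coefficients and lower-order terms at most quadratic in $Du$. Bounded solutions of such equations obey interior H\"older estimates for $u$ and $Du$ (Ref.~\cite{LSU}, Chap.~V, Theorems~1.1 and~3.1). Applied on coordinate cylinders of fixed size and followed by Schauder estimates, these bound all derivatives uniformly in time. The solution therefore exists for all $t$ and decreases to a smooth stationary limit $u_*$. Since $\partial_tu<0$, its graphs give the foliation. \hfill$\square$

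\emph{Spectral persistence.}---The terms of uncontrolled sign in Eq.~\eqref{eq:cross} are largely angular divergences. To exploit this, choose any $\lambda$-dependent vector field $Z$ on $\Sigma$ and define $c$ by
\begin{equation}
r^2\Ccross=c-\dv Z .
\label{eq:split}
\end{equation}
A bar denotes the running average along a generator, $\bar c=\lambda^{-1}\int_0^\lambda c$, extended continuously to $\lambda=0$. If $\theta_{(\ell)}=0$ on $S_0$, then $r^2\theta_{(\ell)}=-\lambda\bar c+\dv(\lambda\bar Z)$. On a cut, the chain rule turns this into
\[
r^2\theta_{(\ell)}=-u\bar c+\dv\big(u\bar Z(u,x)\big)-Z\cdot Du .
\]
Insert this in Eq.~\eqref{eq:Q}, multiply by a piecewise smooth Lipschitz weight $w(u)$, and integrate by parts. Every cut then satisfies the exact balance
\begin{equation}
\oint w\,\cQ[u]=\oint\Big\{-wu\bar c+\big[w(2a\omega-Z)-w'u\bar Z\big]\cdot Du
-\big(w'+\tfrac12\theta_{(n)}w\big)a(Du,Du)\Big\}.
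\label{eq:balance}
\end{equation}

By compactness there are constants $m>0$ and $h\geq0$ such that
\begin{equation}
a\geq m\gamma^{-1},\qquad \theta_{(n)}\geq-2h
\label{eq:mh}
\end{equation}
on $\cN$. Put $H=hL$, pick $0<\tau<1$, and define
\begin{gather}
X=2a\omega-Z-(1+h\lambda)\bar Z,\qquad
V(x)=\min_{0\leq\lambda\leq L}\left[\bar c-\frac{|X|^2}{4\tau m}\right],\\
\cH=-\frac{(1-\tau)m}{(1+H/2)^2}\,\Delta+V .
\label{eq:H}
\end{gather}

\textbf{Theorem 1.} \emph{Let $\theta_{(\ell)}=0$ and $\theta_{(n)}<0$ on $S_0$. Suppose that $R_{nn}\geq0$ on $\cN$ and that the lowest eigenvalue of $\cH$ is positive for some choice of $\gamma$, $Z$ and $\tau$. Then $\theta_{(n)}<0$ throughout $\cN$, and $\cN$ contains no exit. In particular, no later cut is marginal for either null family. Every trapped cut is joined to $S_0$ by a foliation of closed trapped surfaces.}

\emph{Proof.} The sign of $\theta_{(n)}$ follows from Eq.~\eqref{eq:ray}. Suppose that $\cQ[u]\geq0$, and take $w=\lambda e^{h\lambda}$. Then $w'+\frac12\theta_{(n)}w\geq e^{h\lambda}$, and Eq.~\eqref{eq:balance} gives
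\begin{equation}
0\leq\oint e^{hu}\left[-\bar cu^2+uX\cdot Du-m|Du|^2\right]
\leq-\oint e^{hu}\left[(1-\tau)m|Du|^2+Vu^2\right].
\end{equation}
The second step uses $uX\cdot Du\leq\tau m|Du|^2+u^2|X|^2/(4\tau m)$. The function $\psi=ue^{hu/2}$ satisfies $|D\psi|\leq(1+H/2)e^{hu/2}|Du|$, so $\oint\psi\cH\psi\leq0$. Positivity forces $\psi=0$, and hence $u=0$.

A trapped cut cannot touch $S_0$, because Eq.~\eqref{eq:Q} gives $\cQ[u]\geq0$ at a zero of $u$. Apply the Lemma to such a cut, with $j=0$ and $u_-=0$. The limit has $\cQ[u_*]=0$ and must therefore be $S_0$. \hfill$\square$

One linear eigenvalue thus controls the nonlinear problem on the whole segment. No field equation has been used, and both $\Ccross$ and $V$ may be negative on some generators.

\emph{Entropy-resolved persistence.}---Consider any theory whose metric equation is
\begin{equation}
FG_{\mu\nu}=8\pi T_{\mu\nu}+\nabla_\mu\nabla_\nu F-g_{\mu\nu}(\Box F+U)
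+\zeta_{IJ}\Big(\nabla_\mu\phi^I\nabla_\nu\phi^J-\tfrac12g_{\mu\nu}\nabla\phi^I\!\cdot\!\nabla\phi^J\Big),
\label{eq:field}
\end{equation}
where $T_{\mu\nu}$ is the physical matter tensor. We assume
\[
F(\phi)>0,\qquad
\cG_{IJ}\equiv\frac{\zeta_{IJ}}{F}+\frac32\,\partial_I\ln F\,\partial_J\ln F\geq0 .
\]
This covers general relativity and multi-scalar--tensor gravity. Metric $f(R)$ gravity is the case $\phi=F$, $\zeta=0$, $U=\frac12(FR-f)$.

The Wald density~\cite{Wald} $Fr^2$ has expansions $\ThetaW_{(k)}=\theta_{(k)}+k(\ln F)$. Up to positive factors, these are the area expansions of $\tilde g=Fg$~\cite{FN}. From now on $\lambda$ is affine for $\tilde g$, $\Sigma=S^2$, and $\gamma$ is a unit round metric. We apply the preceding results to $\tilde g$, for which
\begin{equation}
\tilde\ell=\ell/F,\qquad \tilde r^2=Fr^2,\qquad \tilde a=a,\qquad
\tilde\omega=\omega+\tfrac12D\ln F,\qquad \tilde\theta_{(n)}=\ThetaW_{(n)} .
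\end{equation}
In this section $\cQ$, exits, and the constants $m$ and $H$ refer to $\tilde g$.

The conformal transformation of Eq.~\eqref{eq:field} is
\[
\tilde G_{\mu\nu}=\frac{8\pi T_{\mu\nu}-Ug_{\mu\nu}}{F}
+\cG_{IJ}\Big(\nabla_\mu\phi^I\nabla_\nu\phi^J-\tfrac12g_{\mu\nu}\nabla\phi^I\!\cdot\!\nabla\phi^J\Big).
\]
Hence $T_{nn}\geq0$ implies $\tilde R_{nn}\geq0$. In the mixed projection, the derivatives along $\ell$ and $n$ cancel:
\begin{equation}
1-\tilde r^2\tilde G_{\tilde\ell n}=\frac{r^2\SCross}{F}-\frac12\cG_{IJ}\,a(D\phi^I,D\phi^J),\qquad
\SCross\equiv\frac{F}{r^2}-8\pi T_{\ell n}-U .
\label{eq:S}
\end{equation}
For $f(R)$ gravity, $\SCross$ is the algebraic source of Ref.~\cite{Lobo}, evaluated with the local areal radius.

We measure the departure from spherical symmetry by
\begin{gather}
W(x)=\max_{\lambda}\Big[|\omega|+|Da|+|D\ln r|+|D\ln F|+\big(\cG_{IJ}D\phi^I\!\cdot\! D\phi^J\big)^{1/2}\Big],\\
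\cE_\beta=\oint W^2\ln^\beta(e+W).
\end{gather}
Smallness of $W$ in any $L^p$ with $p>2$ implies smallness of each $\cE_\beta$. Neither condition bounds $K$ or $\dv(a\omega)$, so $\Ccross$ can be arbitrarily large and of either sign.

\textbf{Theorem 2.} \emph{Let $\ThetaW_{(\ell)}=0$ and $\ThetaW_{(n)}<0$ on $S_0$. Suppose that on $\cN$}
\begin{equation}
T_{nn}\geq0,\qquad \frac1\lambda\int_0^\lambda\frac{r^2\SCross}{F}\geq c_0>0 .
\label{eq:matter}
\end{equation}
\emph{(a) There is $\varepsilon_1(c_0,m,H)>0$ such that, if $\cE_1\leq\varepsilon_1$, then $\ThetaW_{(n)}<0$ on $\cN$ and no cut other than $S_0$ has $\ThetaW_{(\ell)}\geq0$ everywhere.}

\emph{(b) For $\beta>1$ and $0<\eta<1$ there is $\varepsilon_2(c_0,m,H,\beta,\eta)>0$ such that, if $\cE_\beta\leq\varepsilon_2$, then a foliation by closed entropy-trapped spheres also covers $0<\lambda\leq(1-\eta)L$.}

The transverse hypotheses of Ref.~\cite{Lobo} are $\SCross>0$ on $S_0$ and $\SCross\geq0$ afterwards. By compactness they imply the second condition in Eq.~\eqref{eq:matter} for some $c_0$. Spherical symmetry is the case $W=0$.

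\emph{Proof.} A constant rescaling of $\lambda$ sets $L=1$ without changing $c_0$, $m$, $H$ or $W$. We may assume that $\cE_1\leq1$ in (a) and $\cE_\beta\leq1$ in (b). Constants $C$ depend only on $c_0$, $m$, $H$ and $\beta$.

We first put all second angular derivatives into $Z$. The metric $\hat\gamma=a^{-1}$ has the same area form as $\gamma$. The difference $\Gamma$ of their connections therefore satisfies $\Gamma^A_{AB}=0$, and $|\Gamma|\leq C|Da|$. The Ricci tensor of $\hat\gamma$ is $\gamma_{AB}+D_C\Gamma^C_{AB}-\Gamma^C_{AE}\Gamma^E_{BC}$, which gives the Gauss curvatures
\[
\hat K=\tfrac12a^{AB}\gamma_{AB}+\tfrac12D_C(a^{AB}\Gamma^C_{AB})+O(|Da|^2),\qquad
\tilde r^2\tilde K=\hat K-\dv(aD\ln\tilde r).
\]
Since $a$ has unit determinant relative to $\gamma$, we have $a^{AB}\gamma_{AB}\geq2$. By Eqs.~\eqref{eq:cross} and \eqref{eq:S}, the splitting \eqref{eq:split} holds for $\tilde g$ with
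\begin{equation}
Z^C=a^{CA}(\tilde\omega_A+D_A\ln\tilde r)-\tfrac12a^{AB}\Gamma^C_{AB},\qquad
|Z|\leq CW,\qquad \bar c\geq c_0-CW^2 .
\label{eq:Z}
\end{equation}
With $\tau=\frac12$, it follows that $V\geq c_0-CW^2$.

(a) Write $\|\psi\|^2=\oint(|D\psi|^2+\psi^2)$. Trudinger's inequality~\cite{Trudinger,Moser} provides constants $\alpha>0$ and $C_T$, which we take to be at least $4\pi e$, such that
\begin{equation}
\oint e^{\alpha\psi^2}\leq C_T\qquad\text{whenever }\|\psi\|=1 .
\label{eq:trud}
\end{equation}
Let $\|\psi\|=1$. Where $\alpha\psi^2\leq4\ln(e+W)$, we have $W^2\psi^2\leq CW^2\ln(e+W)$. Elsewhere $W\leq e^{\alpha\psi^2/4}$, so $W^2\psi^2\leq CWe^{\alpha\psi^2/2}$. Integration and the Cauchy--Schwarz inequality give $\oint W^2\psi^2\leq C\cE_1^{1/2}$. Thus $\cH$ is positive for small $\cE_1$, and Theorem~1 applies.

(b) Because $\cE_1\leq\cE_\beta$, we may assume that $\cH$ is positive. By Theorem~1, it suffices to find one trapped cut with $u\geq1-\eta$. Set $t_0=1-\eta$, $t_1=1-2\eta/3$ and $t_2=1-\eta/3$. Choose a smooth $j$ with
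\[
j>0\ \text{ on }[t_0,t_2],\qquad j\leq\tfrac12c_0t_1\ \text{ on }[t_1,1].
\]
Take $j(t_0)$ so large and $j(1)$ so negative that the leaves $t_0$ and $1$ are barriers for the Lemma. We obtain a cut with $t_0\leq u<1$ and $\cQ[u]=-j(u)$. It is trapped provided that $u\leq t_2$, which we prove by a level-set iteration of De Giorgi--Stampacchia type~\cite{Stampacchia}.

For $t\geq t_1$, let $\Omega_t=\{u>t\}$ and $\psi_t=(u-t)_+$. Use $w=(\lambda-t)_+e^{H\lambda}$ in Eq.~\eqref{eq:balance}. Its left side is at least $-\frac12c_0t_1\oint w$. On $\Omega_t$ we have $u\bar c\geq c_0t_1-CW^2$, $w'+\frac12\tilde\theta_{(n)}w\geq1$ and $0\leq w,w'\leq C$. Therefore
\[
\tfrac12c_0t_1\oint w+m\oint|D\psi_t|^2\leq C\int_{\Omega_t}\big(W^2+W|Du|\big).
\]
Since $w\geq\psi_t^2$ and $t_1\geq\frac13$, absorbing the last term gives
\begin{equation}
\|\psi_t\|^2\leq C\int_{\Omega_t}W^2 .
\label{eq:energy}
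\end{equation}

Suppose that $\Omega_{t_2}$ is nonempty. Then $\Lambda(t)=\ln(C_T/|\Omega_t|)\geq1$ is finite and nondecreasing on $[t_1,t_2]$. Split the integral in Eq.~\eqref{eq:energy} at $W=|\Omega_t|^{-1/4}$ and use the Cauchy--Schwarz inequality on the lower part:
\[
\int_{\Omega_t}W^2\leq|\Omega_t|^{1/4}\cE_\beta^{1/2}+\frac{\cE_\beta}{\ln^\beta(e+|\Omega_t|^{-1/4})}
\leq C\cE_\beta^{1/2}\Lambda(t)^{-\beta}.
\]
On $\Omega_{t+d}$ we have $\psi_t\geq d$. Applying Eq.~\eqref{eq:trud} to $\psi_t/\|\psi_t\|$ therefore yields
\begin{equation}
\Lambda(t+d)\geq\frac{\alpha d^2}{\|\psi_t\|^2}\geq\frac{d^2\Lambda(t)^\beta}{C\cE_\beta^{1/2}} .
\end{equation}
Start at $t_1$ and take steps $d_i=d_0\,2^{-i(\beta-1)/2}$, $i\geq0$, with $d_0$ chosen so that they sum to $\eta/3$. If $2C\cE_\beta^{1/2}\leq d_0^2$, induction gives $\Lambda\geq2^i$ after $i$ steps. This contradicts $\Lambda(t_2)<\infty$, so $u\leq t_2$. \hfill$\square$

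\emph{Escape below the threshold.}---The logarithm in Theorem~2 cannot be weakened, even in vacuum general relativity, where Eq.~\eqref{eq:matter} holds with $c_0=1$. We perturb the ingoing Schwarzschild cone that starts on a horizon of unit radius,
\begin{equation}
q=s^2\gamma,\qquad \omega=0,\qquad r^2\theta_{(\ell)}=-\lambda,\qquad s\equiv1-\lambda .
\label{eq:schw}
\end{equation}
The mechanism is high-frequency backreaction~\cite{Isaacson,Burnett}. Luk and Rodnianski realized it with characteristic data that oscillate along the generators~\cite{LR}. Here the fastest oscillation is angular, and it is confined to a thin pencil of generators.

\textbf{Theorem 3.} \emph{Fix $0<L<1$, $0\leq\beta<1$, $0<\nu<1$ and $\varepsilon>0$. There is a smooth vacuum spacetime with a regular segment $\cN$ in its past boundary such that:}

\emph{(i) The data equal those in Eq.~\eqref{eq:schw} for $\lambda\leq L/16$ and outside a pencil of solid angle less than $\varepsilon$. They are axisymmetric and have zero angular momentum. Also $\theta_{(n)}<0$, and Eq.~\eqref{eq:mh} holds with $m=\frac12$ and $h=2/(1-L)$.}

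\emph{(ii) $\cE_\beta<\varepsilon$, and on each leaf $\sigma$ and $q-s^2\gamma$ have H\"older $C^{\nu}$ norm less than $\varepsilon$.}

\emph{(iii) There are cuts $0<u_1\leq u_*<u_2<L$ that are, respectively, untrapped, marginal and trapped.}

The leaves with small $\lambda>0$ are trapped Schwarzschild spheres, so the front enters the trapped region before it reaches $u_1$.

\emph{Proof.} We solve the constraints, take a high-frequency limit, and then choose the profile of the wave.

\emph{Step 1: exact data.} Let $A(\vartheta)\geq0$ be smooth and supported away from the poles. Let $p(\lambda)$ be real, smooth and supported in $(L/16,L/8)$, with $\int p^2=2$. For large $M$ and $k$, set
\begin{gather}
q=r^2\hat\gamma,\qquad \hat\gamma=(e^1)^2+(e^2)^2,\qquad e^1=d\vartheta,\qquad e^2=\sin\vartheta\,d\varphi+b\,d\vartheta,\\
b=-\frac{2A}{k}\,{\rm Im}\big(ze^{ik\vartheta}\big),\qquad z=p\,e^{iM\lambda}.
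\end{gather}
The metric $\hat\gamma$ has the area form of $\gamma$. It also has unit curvature, because a $\vartheta$-dependent shift of $\varphi$ removes $b$. The shear is $\sigma=\frac12r^2b'(e^1\otimes e^2+e^2\otimes e^1)$. Write $\omega=\omega_1e^1+\omega_2e^2$ and note that $(e^2)'=b'e^1$. In vacuum, Eqs.~\eqref{eq:ray}--\eqref{eq:cross} become
\begin{align}
r''&=-\tfrac14b'^2r,\label{eq:c1}\\
(r^2\omega_2)'&=-\frac{1}{2\sin^2\vartheta}\,\partial_\vartheta\big(r^2b'\sin^2\vartheta\big),\label{eq:c2}\\
(r^2\omega_1)'&=r^2\partial_\vartheta(r'/r)-r^2b'\omega_2,\label{eq:c3}\\
(r^2\theta_{(\ell)})'&=-1+\omega_1^2+\omega_2^2+\frac{1}{\sin\vartheta}\,\partial_\vartheta\big[\sin\vartheta\,(\omega_1+\partial_\vartheta\ln r)\big].\label{eq:c4}
\end{align}
Solve them in this order, with $r=1$, $r'=-1$, $\omega=0$ and $\theta_{(\ell)}=0$ at $\lambda=0$. For large $k$, we have $r>0$ and $r'<0$ on $[0,L]$. Equation~\eqref{eq:c2} shows that the angular momentum, which is proportional to $\oint r^2\omega_2\sin\vartheta$, remains zero.

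On the outgoing null hypersurface from $S_0$, prescribe a piece of the Schwarzschild horizon. Luk's extension~\cite{Luk} of Rendall's theorem~\cite{Rendall} states that smooth data satisfying the vacuum constraints on two intersecting truncated null cones have a smooth vacuum development in a future neighborhood of both cones. This gives the spacetime.

\emph{Step 2: the limit.} Fix $A$ and $M$. If $k\vartheta$ is treated as an independent periodic variable, the solution of Eq.~\eqref{eq:c1} is smooth in $(\lambda,\vartheta,k\vartheta,k^{-2})$. Consequently, each $\vartheta$ derivative of a remainder below costs at most one power of $k$. Equations~\eqref{eq:c1}--\eqref{eq:c3} give
\begin{align}
r&=s+k^{-2}A^2\big[\rho_0+{\rm Re}(\rho_2e^{2ik\vartheta})\big]+O(k^{-4}),\notag\\
\omega_2&=A\,{\rm Re}(ye^{ik\vartheta})+O(k^{-1}),\label{eq:exp}\\
\omega_1&=k^{-1}A^2\big[\mu_0+{\rm Re}(\mu_2e^{2ik\vartheta})\big]+O(k^{-2}).\notag
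\end{align}
The coefficients $\rho_0,\rho_2,y,\mu_0,\mu_2$ depend only on $\lambda$ and $M$, and vanish near $\lambda=0$. Those that we need satisfy
\begin{equation}
(s^2y)'=s^2z',\qquad \rho_2''=\tfrac12sz'^2,\qquad (s^2\mu_2)'=is^2\big[2(\rho_2/s)'-z'y\big].
\label{eq:coef}
\end{equation}
Substitution in Eq.~\eqref{eq:c4} yields
\begin{equation}
(r^2\theta_{(\ell)})'=-1+\tfrac12A^2|y|^2+A^2\,{\rm Re}\Big[\big(\tfrac12y^2+2i\mu_2-4\rho_2/s\big)e^{2ik\vartheta}\Big]+O(k^{-1}).
\label{eq:osc}
\end{equation}

The frequency $M$ removes the oscillating term. Say that a function has type $(J,I)$ if it has an asymptotic expansion $M^Je^{iIM\lambda}\sum_{l\geq0}M^{-l}B_l(\lambda)$, differentiable term by term, with smooth $B_l$ that vanish near $\lambda=0$. Types add under multiplication, and differentiation raises $J$ by one. For $I\neq0$, repeated integration by parts shows that $\int_0^\lambda$ lowers $J$ by one.

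By Eq.~\eqref{eq:coef}, $y=z+O(M^{-1})$ has type $(0,1)$, while $y^2$, $\rho_2$ and $\mu_2$ have type $(0,2)$. The oscillating term in Eq.~\eqref{eq:osc} thus integrates to $O(M^{-1})$. Letting $k\to\infty$ and then $M\to\infty$, we obtain, uniformly on $\cN$,
\[
r^2\theta_{(\ell)}\to-\lambda+A^2P(\lambda),\qquad P(\lambda)\equiv\tfrac12\int_0^\lambda p^2 .
\]
Here $0\leq P\leq1$, and $P=1$ for $\lambda\geq L/8$.

For an axisymmetric cut, $\dv(aDu)=\Delta u$, $a(Du,Du)=|Du|^2$ and $a(\omega,Du)=\omega_1\partial_\vartheta u$. Hence, for each fixed axisymmetric cut and uniformly on $S^2$,
\begin{equation}
\cQ[u]\to\cQ_\infty[u]=\Delta u+\frac{|Du|^2}{1-u}-u+A^2P(u).
\label{eq:Qinf}
\end{equation}
Equation~\eqref{eq:exp} also gives $W\leq CA+O(k^{-1})$, where $C$ depends only on $p$ and $L$. At fixed $A$ and $M$, the tensors $\sigma$ and $q-s^2\gamma$ are $O(k^{-1})$ and their angular derivatives are bounded. Their $C^\nu$ norms are therefore $O(k^{\nu-1})$. The values of $m$ and $h$ in (i) are admissible for large $k$.

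\emph{Step 3: the profile.} Take $A$ proportional to $A_0(\vartheta/\delta)$, where $A_0$ is a fixed bump function supported in $(1,2)$, and normalize it by
\begin{equation}
\oint A^2=\frac{\pi L}{2\ln(1/\delta)} .
\label{eq:mass}
\end{equation}
Since $A=O(\delta^{-1})$,
\begin{equation}
\limsup_{k\to\infty}\cE_\beta=O\big([\ln(1/\delta)]^{\beta-1}\big),
\label{eq:small}
\end{equation}
uniformly in $M$. This tends to zero with $\delta$ because $\beta<1$.

Let $u_0$ be the solution of $(1-\Delta)u_0=A^2$, which is axisymmetric. The Green function of $1-\Delta$ on $S^2$ is positive and equals $-(2\pi)^{-1}\ln({\rm distance})+O(1)$. Thus $u_0>0$, and rescaling the polar cap by $\delta$ gives
\[
u_0=\frac L4+O\!\left(\frac1{\ln(1/\delta)}\right)\qquad\text{for }\vartheta\leq2\delta .
\]
The maximum of $u_0$ lies in the support of $A$, since $A^2\geq u_0$ at a maximum. For small $\delta$ we therefore have $u_0<3L/10$ everywhere and $u_0>L/5$ on that support.

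Choose $0<\xi<\min(\min u_0,L/20)$ and set
\[
u_1=u_0-\xi,\qquad u_2=1-e^{-v},\qquad v=2u_0+\xi .
\]
Then $v<13L/20<\ln2$, so $0<u_1<v/2\leq u_2\leq v<L$. On the support of $A$ we have $u_1>L/8$, and hence $P(u_1)=1$. Equation~\eqref{eq:Qinf} gives
\begin{align}
\cQ_\infty[u_1]&\geq\Delta u_0-u_0+\xi+A^2=\xi>0,\\
e^{v}\cQ_\infty[u_2]&=\Delta v-(e^v-1)+e^vA^2P(u_2)\leq\Delta v-v+2A^2=-\xi<0 .
\end{align}
Fix $\delta$ small, then $M$ large, then $k$ large. Both strict signs hold for $\cQ$, and (i) and (ii) are satisfied. The Lemma with $j=0$ supplies the marginal cut $u_*$. \hfill$\square$

These Ricci-flat metrics also solve every $f(R)$ theory with $f(0)=0$ and $F(0)>0$. There $F$ is constant, so area and entropy trapping coincide. The threshold in Theorem~2(a) is therefore exact in each of those theories.

\emph{Diagnostics and significance.}---In spherical symmetry, take $\gamma$ round and $Z=0$. Then $V$ is the constant $\min_\lambda\lambda^{-1}\int_0^\lambda r^2\Ccross$. If $S_0$ is nondegenerate and outer, then either $V>0$ or some leaf is an exit. The spectral condition is thus necessary and sufficient for the absence of exits, and it reproduces the integrated condition of Ref.~\cite{LoboBudget}.

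For Reissner--Nordstr\"om with horizon radii $r_\pm$, the running average of $r^2\Ccross=1-r_+r_-/r^2$ is $1-r_-/r$. Equation~\eqref{eq:matter} holds on every segment that stops short of the inner horizon. By Theorem~2, persistence on such a segment survives all nonspherical perturbations that keep $S_0$ marginal, respect $T_{nn}\geq0$, change $a$, $\theta_{(n)}$ and $r^2T_{\ell n}$ by uniformly small amounts, and have small $\cE_\beta$ for some $\beta>1$.

The spectral condition is also exact in a family far from spherical symmetry. Let $\gamma$ be any metric on $S^2$, with Gauss curvature $K_0$. The data $q=(1-\lambda)^2\gamma$, $\omega=0$ and $r^2\theta_{(\ell)}=-\lambda K_0$ solve the vacuum constraints for $\lambda<1$. With $Z=0$ we have $V=K_0$. If $K_0\geq0$, Theorem~1 excludes exits for every $L<1$.

Conversely, suppose that $K_0<0$ on a closed coordinate disk $|x|\leq1$. For $u=1-e^{-v}$, Eq.~\eqref{eq:Q} becomes
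\begin{equation}
e^v\cQ[u]=\Delta v-K_0(e^v-1).
\end{equation}
Take $v=T\exp[-1/(1-|x|^2)]$ inside the disk and $v=0$ outside. Then $\Delta v\geq0$ on a collar of the boundary that does not depend on $T$. On the rest of the disk, $|K_0|(e^v-1)$ grows exponentially in $T$ while $\Delta v=O(T)$. For large $T$ the cut is an exit.

These fronts therefore have no exit before the focal surface \emph{if and only if} $K_0\geq0$ everywhere. All of them have $\oint r^2\Ccross=4\pi$ on each leaf, by the Gauss--Bonnet theorem. Averaging the transverse condition over the leaves thus cannot replace the spectral condition, even when shear, rotation and matter are absent.

\emph{Conclusion.}---Trapping persistence extends to fronts without symmetry, and the additional terms identified in Ref.~\cite{Lobo} can now be ranked. The shear has the favorable sign in longitudinal focusing. The second angular derivatives in cross-focusing form a divergence and need no pointwise control. What remains is quadratic in the normal connection and in first angular derivatives. It cannot produce an exit when $\oint W^2\ln(e+W)$ is small, and no lower power of the logarithm suffices. Below that threshold, gravitational waves alone can reverse the transverse channel.

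The results concern one regular null segment, and an exit does not imply escape to infinity. We have not decided whether the foliation in Theorem~2(b) exists at $\beta=1$, where part (a) already excludes exits. Theorem~1 applies in any metric theory. Theorem~2 relies on Eq.~\eqref{eq:field} and does not cover Horndeski derivative couplings.

\end{document}
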